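\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\X}{\mathfrak X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\title{Singularities created by additive noise:\\ stochastic Euler equations}
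\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that additive white-in-time noise can create singularities in the three-dimensional incompressible Euler equations. On a periodic channel we construct a Wiener process with paths in the critical Besov space $B^1_{\infty,1}$, smooth away from one wall. For every smooth initial velocity whose vorticity vanishes on that wall we prove: (i) there is a unique maximal solution, and its lifetime is almost surely positive; (ii) with positive probability its gradient blows up before any given positive time. The noise can be chosen so that a fluid starting from rest blows up with probability as close to one as desired, however small the intensity. No symmetry is imposed on the data or on the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

The local theory of the stochastic Euler equations is well developed. If the initial velocity $u_0$ and the divergence-free Wiener process $W$ are regular enough, then
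\begin{equation}\label{euler}
du+\Pi[\nabla_u u]\,dt=dW,\qquad u(0)=u_0,
\end{equation}
has a maximal solution, defined up to a stopping time $\tau$. Here $\Pi$ is the Leray projection. Existence was shown by PDE methods in \cite{GHV}, and within the geometric framework of Ebin and Marsden \cite{EM} in \cite{MMS,BMS}. Brze\'zniak, Maurelli and Schmeding \cite{BMS} also prove that $\tau$ does not depend on the Sobolev index. In two dimensions $\tau=\infty$ \cite{GHV}.

These results leave open whether $\tau$ can be finite in three dimensions. In particular, can the noise produce a singularity in a flow that would otherwise stay smooth, such as a fluid at rest? For the supercritical focusing Schr\"odinger equation, de Bouard and Debussche \cite{dBD} showed that additive noise makes every solution blow up, in any time interval, with positive probability. We prove the corresponding statement for \eqref{euler}, with a noise of critical regularity.

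Let $K=\T^2\times[0,\pi]$ be the flat periodic channel, with impermeable walls, and let $\Sigma=\T^2\times\{0\}$ be its lower wall. Our first main result is the following (see Theorem \ref{main} for the precise statement).\medskip

\textbf{Theorem A (Noise creates singularities)}
\emph{There is a Wiener process $W$ with paths in $B^1_{\infty,1}(K)$, smooth on $K\setminus\Sigma$, with the following property. For every smooth $u_0$ whose vorticity vanishes on $\Sigma$, equation \eqref{euler} has a unique maximal solution in $B^1_{\infty,1}$, with $\tau>0$ almost surely. On $\{\tau<\infty\}$ the gradient of the solution is unbounded as $t\uparrow\tau$, and
\[\PP(\tau\le T)>0\qquad\text{for every }T>0.\]}

The second main result shows that blow-up need not be a rare event (see Corollary \ref{intensity}).\medskip

\textbf{Theorem B (Blow-up with high probability)}
\emph{Given $\delta>0$, the noise of Theorem A can be chosen so that the following holds for the equation driven by $\lambda W$. If $u_0=0$, then $\PP(\tau<\infty)\ge1-\delta$ for every $\lambda>0$. For any $u_0$ as in Theorem A and any $T>0$, we have $\PP(\tau\le T)\ge1-\delta$ once $\lambda$ is large enough.}\medskip

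One noise serves all the data, and its covariance does not depend on time. The admissible data include every smooth flow that is irrotational near $\Sigma$. A condition of this type on the noise is customary in two dimensions \cite{Bes}.

The regularity of the noise deserves comment. The deterministic Euler equations are ill-posed in $C^1$ \cite{BL}, so a loss of $C^1$ regularity alone would say little. In $B^1_{\infty,1}\subset C^1$ they are locally well-posed \cite{PP}, and globally so in two dimensions \cite{HK}. Both our noise and our solution lie in this space. The noise is nevertheless rougher than the $H^{s+2}$ noise of \cite{BMS}. We do not obtain blow-up for smooth or $C^{1,\alpha}$ noise, and we do not obtain probability one.

To our knowledge, it was not previously known that additive Wiener noise can cause blow-up of \eqref{euler} from smooth data. Much of the stochastic literature goes in the opposite direction and finds multiplicative noises that prevent blow-up, see e.g.\ \cite{GHV,BMX}. Deterministic singularities are now known from $C^{1,\alpha}$ data \cite{Elg,CMZ}, from smooth axisymmetric data in a cylinder \cite{CH}, and from smooth data without boundary \cite{OAI,Zhe,ABC}. All of these start from carefully prepared data. To transfer one of them by a support theorem, as in \cite{dBD}, one would need stability under general perturbations and forcing. We know of no such result, and we do not use these constructions.

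We do borrow ideas from them. The feedback in which vorticity at many scales generates a strain, which in turn stretches that vorticity, is Elgindi's \cite{Elg}. Cascades of separated layers appear in \cite{CMZ,BC}. Closest to our work are the papers of Yang \cite{Y1,Y2}, who obtains deterministic symmetric blow-up in critical Besov spaces by grouping many weak vortex rings into blocks of summable amplitude. We use the same grouping. Our treatment of a single mode is a boundary version of the classical analysis of waves on a linear flow \cite{CC}. The selection of exceptional points follows the pattern of Strassen's law of the iterated logarithm \cite{Str}.

White noise brings two difficulties which prepared data do not have. First, no particle is distinguished in advance, and the noise injects waves of all directions and signs at all times. We exploit this: a weak high-frequency layer of noise acts on \emph{some} wall particle almost exactly like any prescribed control. Second, the same layer acts on other particles like controls that we did not choose, and these could destroy the approximation first. We show that they cannot do so without helping us. A single ratio, which we call the score, governs the resulting control system. While the score is bounded, all controls give bounded solutions. Once it is large, a short explicit control multiplies it. The second fact rests on a monotonicity property of the perimeter of deformed circles (Lemma \ref{raise}).

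Section \ref{s:prelim} collects preliminaries. Section \ref{s:control} studies the control system for the strain at the wall. Section \ref{s:layer} shows that one layer of noise performs one step of that system. In Section \ref{s:blowup} we assemble the noise and prove the main results.

\subsection*{Notation and conventions}

We write $\T=\R/2\pi\mathbb Z$ and $x=(x',x_3)$. The symbols $v'$ and $\nabla'$ denote horizontal parts of a vector field and of the gradient, and $v^\perp=(-v_2,v_1)$ for horizontal $v$. Let $\X$ be the space of smooth divergence-free fields on $K$ tangent to $\partial K$, and
\[\X_0=\{v\in\X:\ \curl v=0\text{ on }\Sigma\}.\]
The $C^1$ norm is chosen to dominate the operator norm of $\nabla v$. We write $[\cdot]_\beta$ for the H\"older seminorm and $C^{3/2}=C^{1,1/2}$. Let $\BB=B^1_{\infty,1}(K)$ be the space of restrictions to $K$, and put $|v|_\lambda=\lambda\|v\|_\infty+\lambda^{-1}\|v\|_{C^2}$. By interpolation, for all $\lambda\ge1$,
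\begin{equation}\label{interp}
\|v\|_{C^1}\le C\|v\|_\BB,\qquad \|v\|_\BB\le C\|v\|_\infty^{1/3}\|v\|_{C^{3/2}}^{2/3},\qquad \|v\|_\BB\le C|v|_\lambda .
\end{equation}

A \emph{solution} of \eqref{euler} is a continuous path of divergence-free $C^1$ fields, tangent to $\partial K$, which satisfies the integrated equation in $L^2$. The noise cancels in the difference of two solutions, so the usual $L^2$ estimate gives pathwise uniqueness. Filtrations satisfy the usual assumptions. For a large parameter $N$ we always put
\[\ell=\sqrt{\log N},\]
and \emph{with high probability} means with probability tending to one as $N\to\infty$.

\section{Preliminaries on flows near a flat wall}\label{s:prelim}

\subsection*{Smooth solutions and their wall histories}

The next lemma is the classical local theory \cite{Tem,GHV}, applied to $u-W$.

\begin{lem}\label{local}
Let $u_0\in\X_0$ and $W\in C([0,\infty);\X_0)$ with $W(0)=0$. Then \eqref{euler} has a maximal solution with values in $\X_0$, which continues as long as its $C^1$ norm is bounded. On $[0,t]$ its $H^8$ norm is bounded in terms of $t$, $\sup\|u\|_{C^1}$, $\|u_0\|_{H^8}$ and $\sup\|W\|_{H^9}$. If it exists on $[0,t]$, then so do the solutions for all such pairs close to $(u_0,W)$ in $H^8\times C([0,t];H^9)$, and they depend continuously on the pair in $C([0,t];C^2)$.
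\end{lem}

The wall condition persists because $\omega=\curl u$ solves $\dot\omega=\omega\cdot\nabla u$ along trajectories in $\Sigma$.

\begin{defn}
For $u$ as in Lemma \ref{local}, the pair $(u,t_*)$ is \emph{$(T,\Lambda,R)$-admissible} if $t_*\le T$ and
\[\|u(t)\|_{C^1}\le\Lambda,\qquad \|u_0\|_{H^8}+\|W(t)\|_{H^9}\le R\qquad(0\le t\le t_*).\]
\end{defn}

Let $\Phi_t$ be the flow of $u$ and $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$. On $\Sigma$ we have $u_3=0$ and $\omega=0$. Hence $\nabla u=\diag(\nabla'u',-\tr\nabla'u')$ there, with $\nabla'u'$ symmetric. The \emph{history} of a particle $a\in\Sigma$ is the path
\[S_a(t)=\nabla'u'(t,\Phi_t(a)).\]
For any continuous path $S$ of symmetric $2\times2$ matrices, let $G(s,t)$ solve $\partial_tG=S(t)G$ with $G(s,s)=I$. Writing $G_a$ for the propagator of $S_a$, we have
\begin{equation}\label{block}
D\Phi_{s,t}(\Phi_s(a))=\diag\bigl(G_a(s,t),\,1/\det G_a(s,t)\bigr).
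\end{equation}

\subsection*{The velocity of a thin layer}

A field $w\in\X$ of mean zero is determined by its curl. It satisfies the standard estimates
\begin{equation}\label{elliptic}
\|w\|_{W^{1,4}}\le C\|\curl w\|_{L^4},\qquad \|w\|_{C^{j+1,1/2}}\le C\|\curl w\|_{C^{j,1/2}}\quad(j\ge0).
\end{equation}

\begin{lem}\label{slab}
Let $\zeta$ be smooth, divergence-free and supported in $\{x_3\le d\}$, where $d\le1$. Then there is $\cB\zeta\in\X$ of mean zero with curl $\zeta$, and
\[\|\cB\zeta\|_\infty\le Cd\|\zeta\|_\infty,\qquad \|\cB\zeta\|_{L^4}+\|x_3\nabla\cB\zeta\|_{L^4}\le Cd^{5/4}\|\zeta\|_\infty .\]
\end{lem}

\begin{proof}
The field $v=\int_{x_3}^\pi(-\zeta_2,\zeta_1,0)\,dz$ has curl $\zeta$, is supported in $\{x_3\le d\}$, and satisfies $|v|\le d\|\zeta\|_\infty$. Extend it evenly to $\T^3$ and put $\cB\zeta=\curl\curl(\Gamma*v)$, where $\Gamma$ is the Green function of $-\Delta$ on $\T^3$.

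Split $\Gamma=\Gamma_1+\Gamma_2$ smoothly, with $\Gamma_1$ supported in $\{|x|\le d\}$. The term $\curl(\Gamma_1*\curl v)$ is bounded by $Cd\|\zeta\|_\infty$ and vanishes for $x_3\ge2d$. For $i=0,1$ we have $|\nabla^{2+i}\Gamma_2|\le C(d+|x|)^{-3-i}$. Integrating over the support of $v$ bounds the $i$th derivative of the other term by $Cd^2(d+x_3)^{-1-i}\|\zeta\|_\infty$. This gives all the claims except for $x_3\nabla\cB\zeta$ on $\{x_3\le2d\}$, where we use \eqref{elliptic}.
\end{proof}

\subsection*{Gaussian and martingale estimates}

We use three standard Gaussian facts, see \cite{LT}.
\begin{enumerate}
\item[(G1)] (Dudley's bound and concentration.) Let $Z$ be a centred Gaussian field on $[0,t]\times K$, $t\le T$, with $\E|Z(z)|^2\le r^2$ and $\E|Z(z)-Z(\bar z)|^2\le N^{20}|z-\bar z|$. Then $\sup|Z|\le Cr\ell+o(1)$, in expectation and with high probability. The constant $C$ is absolute.
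\item[(G2)] (Borell's inequality.) Let $Z$ be a centred Gaussian vector in a separable Banach space, with Cameron--Martin unit ball $\mathcal U$. If $\PP(\|Z\|\le r)\ge1/2$, then $\PP(\operatorname{dist}(Z,p\,\mathcal U)>r)\le e^{-p^2/2}$ for all $p>0$.
\item[(G3)] (Slepian's lemma.) Consider $(1+o(1))N^{1/2}$ jointly Gaussian standard normal variables whose correlations are uniformly $o(1)$. Their maximum is at least $(1-o(1))\ell$ with high probability.
\end{enumerate}

\begin{lem}\label{mart}
Let $0<\beta<\gamma\le1$. Let $\cM(\cdot,a)$, $a\in K$, be martingales on $[0,T]$, starting at zero and jointly continuous in $(t,a)$, such that
\[\langle\cM(a)\rangle_T\le r^2,\qquad \langle\cM(a)-\cM(\bar a)\rangle_T\le r^2(N|a-\bar a|)^{2\gamma}.\]
Then $\sup_t\bigl(\|\cM(t)\|_\infty+N^{-\beta}[\cM(t)]_\beta\bigr)\le C_{\beta,\gamma}\,r\ell$ with high probability.
\end{lem}

\begin{proof}
Restrict the left side to a cube of side $1/N$. The constant in the Burkholder--Davis--Gundy inequality is $O(\sqrt p)$. Kolmogorov's chaining argument therefore bounds the $p$th moment of the restricted quantity by $(Cr\sqrt p)^p$ for all large $p$. Take $p=\ell^2$, apply Markov's inequality, and sum over $O(N^3)$ overlapping cubes.
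\end{proof}

\section{A control system for the strain at the wall}\label{s:control}

This section is deterministic. Histories are continuous paths of symmetric $2\times2$ matrices on an interval $[0,t]$, with the supremum norm. For $v\in\R^2\setminus\{0\}$ put
\[\cK(v)=\frac{v^\perp\otimes v^\perp}{|v|},\qquad\text{so that}\qquad \tr\cK(v)=|v|,\quad \cK(v)w=|v|w-\frac{v\cdot w}{|v|}\,v .\]
A \emph{control} is a measurable family $h(s,de)$ of signed measures on the unit circle $S^1$. Its norm is given by $\|h\|^2=\int(|h|(s,S^1))^2ds$. A function $h\in L^2(ds)$ defines the \emph{scalar} control $h(s)\,de$, where $de$ is the uniform probability measure. Set
\[[\cV(S)h](s)=\int_0^s\int_{S^1}\cK\bigl(G(s',s)e\bigr)\,h(s',de)\,ds' .\]
As we shall see, this is the strain at time $s$ caused by vorticity injected in direction $e$ at the earlier times $s'$.

The map $\cV$ is causal, and it is Lipschitz on bounded sets of histories, uniformly for $\|h\|\le3$. We study the ordinary differential equation
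\begin{equation}\label{ode}
\partial_\sigma S=\cV(S)h_\sigma,\qquad \|h_\sigma\|\le3,
\end{equation}
with $h_\sigma$ piecewise constant in $\sigma$. The variable $\sigma$ is not physical time. It will measure the total size of the layers added so far.

\begin{defn}
For a history $S$ define
\begin{gather*}
L(s',s)=\int_{S^1}|G(s',s)e|\,de,\qquad A(s)=\|L(\cdot,s)\|_{L^2(0,s)},\qquad V(t)=\Bigl\|\int_{\cdot}^tL(\cdot,s)\,ds\Bigr\|_{L^2(0,t)},\\
X(t)=1+\log(1+t)+\log\bigl(1+\max_{s\le t}A(s)\bigr)+\max_{s'\le s\le t}|\log\det G(s',s)| .
\end{gather*}
The \emph{score} of $S$ is $\Theta(S,t)=\max_{s\le t}V(s)/X(s)$. For a solution $u$ we put $\Theta(u,t)=\max_{a\in\Sigma}\Theta(S_a,t)$.
\end{defn}

The score is continuous and nondecreasing in $t$, and it vanishes at $t=0$. For $t\le T$ it is bounded and uniformly continuous on bounded sets of histories. Since $2\pi L$ is the perimeter of the ellipse $GS^1$, we have
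\begin{equation}\label{basic}
\|G\|\le\tfrac\pi2L,\qquad L\ge\sqrt{\det G},\qquad V(t)\le t\max_{s\le t}A(s)\le e^{X(t)} .
\end{equation}

Let $w$ and $v$ be unit vectors attached to the times $s'$ and $s''$. Write $w_s=G(s',s)w$ and $v_s=G(s'',s)v$. Along \eqref{ode}, Duhamel's formula gives
\begin{equation}\label{var}
\partial_\sigma w_t=\int_{s'}^t ds\int_0^s ds''\int_{S^1}\Bigl(|v_s|\,w_t-\frac{v_s\cdot w_s}{|v_s|}\,v_t\Bigr)h_\sigma(s'',dv).
\end{equation}

\begin{lem}\label{apriori}
There is an absolute constant $C_1$ such that, along \eqref{ode},
\[|\partial_\sigma X(t)|\le C_1V(t),\qquad \|\partial_\sigma S\|\le C_1e^{X(t)} .\]
In particular, if $\Theta(S,t)\le5M$ on an interval $[0,\sigma]\subset[0,24/M]$, then $X(s)$ grows at most by the factor $C_2=e^{120C_1}$ for each $s\le t$. If moreover $M\ge1$, then $\|S\|$ is bounded on this interval in terms of $t$ and of its initial value.
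\end{lem}

\begin{proof}
The second estimate follows from $|\partial_\sigma S(s)|\le CA(s)$. By Cauchy--Schwarz,
\[\int_0^t\int_0^s|h|(s'',S^1)L(s'',s)\,ds''ds\le\|h\|V(t).\]
Since $\log\det G(s',s)=\int_{s'}^s\tr S$, this bounds $|\partial_\sigma\log\det G|$ by $CV(t)$. Together with \eqref{var} and \eqref{basic} it also gives
\[|\partial_\sigma L(s',t)|\le CV(t)L(s',t)+CA(t)\int_{s'}^tL(s',s)\,ds .\]
Taking the $L^2$ norm in $s'$ yields $|\partial_\sigma A(t)|\le CV(t)A(t)$. The same holds at earlier times, and $V$ is nondecreasing. This proves the first estimate, and Gronwall's lemma gives the rest.
\end{proof}

Fix $M_0=6C_2$. The next lemma is the source of the blow-up.

\begin{lem}\label{raise}
Let $M\ge M_0$ and $\Theta(S,t)\ge M$. There is a scalar control $h$ with $\|h\|=1$, independent of $\sigma$, for which the solution of \eqref{ode} starting at $S$ reaches the score $5M$ at some $\sigma\le24/M$.
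\end{lem}

\begin{proof}
Choose $\bar t\le t$ such that the initial values $V_0=V(\bar t)$ and $X_0=X(\bar t)$ satisfy $V_0\ge MX_0$. Using the initial history, put
\[h(s')=V_0^{-1}\int_{s'}^{\bar t}L(s',s)\,ds\quad(s'\le\bar t),\]
and $h=0$ afterwards. Then $h\ge0$ and $\|h\|=1$. Suppose the score stays below $5M$. By Lemma \ref{apriori} the solution exists up to $\sigma=24/M$, and there $V(\bar t)\le5MC_2X_0$.

Along the solution put $Y(s)=\int_0^sh(s')L(s',s)\,ds'=\tr\partial_\sigma S(s)$. We claim that $Y(r)$ is nondecreasing in $\sigma$ for every $r\le \bar t$. Let $\mu_s$ be the measure $h(s')\,ds'\,dw$ on $[0,s]\times S^1$. By \eqref{var},
\begin{align*}
\partial_\sigma Y(r)&=\int_0^r ds\iint\Bigl(|v_s||w_r|-\frac{(v_s\cdot w_s)(v_r\cdot w_r)}{|v_s||w_r|}\Bigr)\,d\mu_s(s',w)\,d\mu_s(s'',v)\\
&\ge\int_0^r ds\iint\bigl(|v_s||w_r|-|w_s||v_r|\bigr)\,d\mu_s(s',w)\,d\mu_s(s'',v)=0 .
\end{align*}
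The last equality follows by exchanging the two variables.

At $\sigma=0$ we have $\int_0^{\bar t}Y=V_0\ge3$ and $Y\le A\le e^{X_0}$. Choose $t_1<t_2$ which divide this integral into three equal parts. Then $t_1\ge e^{-X_0}$ and $\bar t-t_2\ge e^{-X_0}$. For $s'\le t_1$ and $t_2\le s\le\bar t$, the claim gives
\[\partial_\sigma\log\det G(s',s)=\int_{s'}^sY\ge V_0/3\qquad\text{for all }\sigma .\]
At $\sigma=24/M$ we therefore have $L(s',s)\ge e^{-X_0/2+4X_0}$, by \eqref{basic}. Hence
\[V(\bar t)\ge t_1^{1/2}(\bar t-t_2)\,e^{7X_0/2}\ge e^{2X_0}\ge V_0^2\ge M^2X_0 .\]
This contradicts $M\ge6C_2$.
\end{proof}

The noise will follow \eqref{ode} only in discrete steps. We call $S_0,\dots,S_J$ an \emph{$(m,\eta)$-chain} with controls $h_j$, $\|h_j\|\le3$, if
\[\|S_{j+1}-S_j-m\cV(S_j)h_j\|\le\eta m\qquad(0\le j<J).\]
The usual error estimate for Euler's scheme reads as follows.

\begin{lem}\label{chain}
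Given $T$, $b$ and $\sigma_0$, there is $C$ with the following property. Consider an $(m,\eta)$-chain of histories on $[0,t]\subset[0,T]$, with $Jm\le\sigma_0$, $C(m+\eta)\le1$, and $\|S_j\|\le b$ for $j<J$. Then the solution of \eqref{ode} starting at $S_0$, with control $h_j$ on $[jm,(j+1)m)$, exists on $[0,Jm]$. It lies within $C(m+\eta)$ of $S_j$ whenever $|\sigma-jm|\le m$.
\end{lem}

\section{The response to one layer of noise}\label{s:layer}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eps<1/2$ put $g_\eps(z)=\chi(\eps z)-\chi(z/\eps)$. This profile vanishes near $0$ and equals $1$ on $[2\eps,1/\eps]$. Let
\[\cA_N=\{k\in\mathbb Z^2:\ N\le|k|<2N\},\qquad \nu=\#\cA_N,\qquad e_k=k^\perp/|k| .\]
We use the divergence-free vorticity modes
\[f_k=g_\eps(|k|x_3)\,e^{ik\cdot x'}e_k=f_k^+-f_k^-,\qquad f_k^\pm=\chi(\eps^{\pm1}|k|x_3)\,e^{ik\cdot x'}e_k .\]

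\begin{defn}
The \emph{layer} of size $m$, with parameters $\eps$ and $N\ge2/\eps$, is the $\X_0$-valued Wiener process
\[\widehat W(t)=\frac{m}{\ell\sqrt\nu}\sum_{k\in\cA_N}\operatorname{Re}\bigl(\cB f_k\;\beta_k(t)\bigr).\]
The $\beta_k$ are independent complex Brownian motions with standard real and imaginary parts.
\end{defn}

At a typical point the gradient of $\widehat W$ has size $m/\ell$. It reaches size $m$ only at exceptional points, and these are the points that matter.

\begin{prop}\label{layer}
There is a function $c(t,b)$, nondecreasing in both variables, with the following property. Given $T,\Lambda\ge1$ and $\eta>0$, there are $\eps,m_0>0$ such that for all $m\le m_0$, all $R,\delta>0$ and all sufficiently large $N$ the following holds.

Let $(u,t_*)$ be a deterministic $(T,\Lambda,R)$-admissible pair with forcing $W$. Let $\tilde u$ be the solution with the same datum and forcing $W+\widehat W$, and let $\tilde S_a$ be its histories. With probability at least $1-\delta$, the solution $\tilde u$ exists on $[0,t_*]$ and on this interval:
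\begin{enumerate}
\item[(a)] $\|\tilde u(t)-u(t)\|_\BB\le c(t,b)\,m$ whenever $|S_a|\le b$ on $[0,t]$ for all $a\in\Sigma$;
\item[(b)] for every $a\in\Sigma$ there is a control $h$ with $\|h\|\le3$ and $\|\tilde S_a-S_a-m\cV(S_a)h\|\le\eta m$;
\item[(c)] for every $a\in\Sigma$ and every scalar control $h$ with $\|h\|\le1$ there is $\tilde a\in\Sigma$ with $\|\tilde S_{\tilde a}-S_a-m\cV(S_a)h\|\le\eta m$.
\end{enumerate}
Moreover $\E\sup_{t\le1}\|\widehat W(t)\|_\BB\le Cm$, with an absolute constant $C$.
\end{prop}

It is essential that $c$ does not depend on $\eps$, and that $m_0$ does not depend on $R$. In the rest of this section, $C$ may depend on $T$, $\Lambda$ and $\eps$, and $C_R$ may also depend on $R$. The symbol $o(1)$ refers to $N\to\infty$ with all other parameters fixed. All estimates are uniform over admissible pairs. Recall that $u$ is bounded in $H^8\subset C^6$ by Lemma \ref{local}.

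\subsection*{Transport of a single mode}

For $s\le t\le t_*$ put $w_k^\pm(s,t)=\cB\bigl((\Phi_{s,t})_*f_k^\pm\bigr)$ and $w_k=w_k^+-w_k^-$. Here the star denotes the push-forward of vector fields. The flow changes the distance to $\Sigma$ by a bounded factor, so these vorticities are supported in $\{x_3\le C/N\}$.

\begin{lem}\label{mode}
If $|S_a|\le b$ on $[0,t]$ for all $a$, then
\begin{equation}\label{modebound}
|w_k^+(s,t)|_N+|w_k^-(s,t)|_{N/\eps}\le c_0(t,b)+o(1),
\end{equation}
where $c_0$ depends only on $t$ and $b$. Furthermore, for $a\in\Sigma$,
\begin{equation}\label{modestrain}
\bigl|\nabla'w_k'(s,t)(\Phi_t(a))+ie^{ik\cdot\Phi_s(a)}\cK(G_a(s,t)e_k)\bigr|\le\gamma(\eps)+o(1),
\end{equation}
where $\gamma$ depends only on $T$ and $\Lambda$, and $\gamma(\eps)\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
For $x'\in\T^2$ write $\Phi_{s,t}^{-1}(x',0)=(y',0)$. Let $G$ be the horizontal block of $D\Phi_{s,t}(y',0)$, and put
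\[D=\det G,\qquad\theta=k\cdot y',\qquad\kappa=\nabla'\theta=G^{-T}k .\]
These are functions of $x'$, and $Ge_k=D\kappa^\perp/|k|$. By \eqref{block}, $\Phi_{s,t}^{-1}(x)=(y',Dx_3)+O(x_3^2)$. Since $x_3=O(1/N)$ on the supports,
\[(\Phi_{s,t})_*f_k^\pm=e^{i\theta}q^\pm\frac{\kappa^\perp}{|\kappa|}+r,\qquad q^\pm=|Ge_k|\,\chi(\eps^{\pm1}|k|Dx_3),\]
with a remainder that satisfies, for some $c_1>0$ independent of $N$,
\begin{equation}\label{rem}
|\nabla^jr|\le C_RN^{j-1}e^{-c_1Nx_3}\qquad(j=0,1,2).
\end{equation}
The bounded solution of $-\partial_3^2\varphi+|\kappa|^2\varphi=q^\pm$ with $\varphi|_{x_3=0}=0$ is
\[\varphi^\pm=\frac1{2|\kappa|}\int_0^\infty\bigl(e^{-|\kappa||x_3-z|}-e^{-|\kappa|(x_3+z)}\bigr)q^\pm(x',z)\,dz .\]
Put $\bar w^\pm=\curl\bigl(\chi(x_3)e^{i\theta}\varphi^\pm\kappa^\perp/|\kappa|\bigr)$. The potential vanishes on both walls, so $\bar w^\pm$ is tangent to them and has mean zero.

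Use $\curl\curl=\nabla\operatorname{div}-\Delta$ and $\kappa^\perp\cdot\nabla'\theta=0$. A horizontal derivative that does not fall on $e^{i\theta}$ costs only a factor $C_R$. Hence $\curl\bar w^\pm$ equals $e^{i\theta}q^\pm\kappa^\perp/|\kappa|$ up to another remainder of the type \eqref{rem}. Such remainders are $O(N^{-5/4})$ in $L^4$ and $O(N^{1/2})$ in $C^{3/2}$. By \eqref{elliptic} and $W^{1,4}\subset L^\infty$, we get $|w_k^\pm-\bar w^\pm|_N=o(1)$. Up to a further error $o(1)$ in the same norm,
\[\bar w^\pm=e^{i\theta}\bigl(-\partial_3\varphi^\pm\,\kappa/|\kappa|,\ i|\kappa|\varphi^\pm\bigr).\]

The numbers $D$, $|Ge_k|$ and $|\kappa|/N$ are bounded above and below in terms of $t$ and $b$. In the following bounds the constants depend only on $t$ and $b$. We have $|\partial_3^j\varphi^+|\lesssim N^{j-2}$ for $j\le3$. Since $\int q^-dz\lesssim\eps/N$, we have $|\varphi^-|\lesssim\eps N^{-2}$ and $|\partial_3\varphi^-|\lesssim\eps/N$. The equation for $\varphi^-$ then gives $|\partial_3^2\varphi^-|\lesssim1$ and $|\partial_3^3\varphi^-|\lesssim N/\eps$. This proves \eqref{modebound}.

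At the wall, $\partial_3\varphi^\pm=\int_0^\infty e^{-|\kappa|z}q^\pm dz$. Also $|Ge_k|\,\kappa\otimes\kappa/|\kappa|^2=\cK(Ge_k)$. Therefore
\[\nabla'w_k'=-ie^{i\theta}\,\cK(Ge_k)\int_0^\infty e^{-z}g_\eps\bigl(|k|Dz/|\kappa|\bigr)\,dz+o(1)\qquad\text{on }\Sigma .\]
The integral tends to $1$ uniformly as $\eps\to0$, which proves \eqref{modestrain}.
\end{proof}

\subsection*{Proof of Proposition \ref{layer}}

\textbf{Step 1: The linear response.}
Define the Gaussian field
\[w_\lin(t)=\frac m{\ell\sqrt\nu}\sum_k\operatorname{Re}\int_0^tw_k(s,t)\,d\beta_k(s)=w_\lin^+(t)-w_\lin^-(t).\]
Its curl $\zeta_\lin$ is the vorticity of the layer, transported and stretched by $u$. The fields $w_k^\pm$ and their first two spatial derivatives are Lipschitz in $(t,x)$, with constants at most $C_RN^4$. So (G1) applies to $w_\lin^\pm$ and to these derivatives. By \eqref{modebound} and \eqref{interp}, with high probability,
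\begin{equation}\label{linbound}
\|w_\lin(t)\|_\BB\le(c(t,b)-1)\,m,\qquad \sup_{t\le t_*}|w_\lin(t)|_N\le Cm .
\end{equation}
Here $b$ is as in (a), and $c$ depends only on $t$ and $b$. To obtain all $t$ and $b$ at once, round them up to integers; only finitely many pairs occur. For $u=0$ we have $w_\lin=\widehat W$, and (G1) gives the last assertion of the proposition.\smallskip

\textbf{Step 2: The nonlinear error.}
Put $w=\tilde u-u$ and $\zeta=\curl w$. The field $w$ has mean zero. Let $\rho$ be the first time at which $\|\nabla w\|_\infty+N\|w\|_\infty=m^{1/2}$, or $t_*$ if there is no such time. By Lemma \ref{local}, $\tilde u$ exists on $[0,\rho]$, and we work on this interval. The flow $\tilde\Phi$ of $\tilde u$ is uniformly bi-Lipschitz, and
\begin{equation}\label{flowdiff}
\|\tilde\Phi_t-\Phi_t\|_\infty\le Cm^{1/2}/N .
\end{equation}
Consider the martingales
\[\cM(t,a)=\int_0^{t\wedge\rho}\curl\widehat W(ds,\tilde\Phi_s(a)),\qquad \cM_\lin(t,a)=\int_0^{t\wedge\rho}\curl\widehat W(ds,\Phi_s(a)).\]
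The modes $f_k$ are bounded and $CN$-Lipschitz. So Lemma \ref{mart} applies to $\cM$ with $r=Cm/\ell$ and $\gamma=1$. By \eqref{flowdiff}, the quadratic variation of $\cM-\cM_\lin$ is at most $C(m/\ell)^2m$. That of its increments is at most $C(m/\ell)^2\min(m,N^2|a-\bar a|^2)$. So the lemma applies to $\cM-\cM_\lin$ with $r=Cm^{5/4}/\ell$ and $\gamma=1/2$. Hence, with high probability and for all $t$,
\begin{equation}\label{martbound}
\|\cM\|_\infty+N^{-1/2}[\cM]_{1/2}\le Cm,\qquad \|\cM-\cM_\lin\|_\infty\le Cm^{5/4}.
\end{equation}
The rest of this step is pathwise, on the event where \eqref{linbound} and \eqref{martbound} hold.

The flows are $C^1$ in time. Subtracting the two vorticity equations therefore gives
\[\zeta(t)\circ\tilde\Phi_t=\cM(t)+\int_0^t\bigl(\zeta\cdot\nabla\tilde u+\omega\cdot\nabla w-w\cdot\nabla\omega\bigr)\circ\tilde\Phi_s\,ds .\]
By \eqref{elliptic} and the definition of $\rho$, the $C^{1/2}$ seminorm of the integrand is at most $C[\zeta]_{1/2}+C_R$. Gronwall's lemma yields
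\begin{equation}\label{holder}
\|w\|_{C^{3/2}}\le CmN^{1/2}+C_R .
\end{equation}

Split $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the vorticity of the layer transported and stretched by $\tilde u$. Thus
\[\zeta_1\circ\tilde\Phi_t=\cM+\int_0^t(\zeta_1\cdot\nabla\tilde u)\circ\tilde\Phi_s\,ds,\qquad \zeta_\lin\circ\Phi_t=\cM_\lin+\int_0^t(\zeta_\lin\cdot\nabla u)\circ\Phi_s\,ds .\]
The field $\zeta_1$ is divergence-free, supported in $\{x_3\le C/N\}$, and bounded by $Cm$. Put $w_1=\cB\zeta_1$ and $w_2=w-w_1$. Then
\[\partial_t\zeta_2+\tilde u\cdot\nabla\zeta_2=\zeta_2\cdot\nabla\tilde u+\omega\cdot\nabla w-w\cdot\nabla\omega,\qquad\zeta_2(0)=0 .\]
Since $\omega$ vanishes on $\Sigma$, we have $|\omega|\le C_Rx_3$. By Lemma \ref{slab} and \eqref{elliptic}, the $L^4$ norm of the right side is at most $C_R(\|\zeta_2\|_{L^4}+N^{-5/4})$. Therefore
\begin{equation}\label{w2}
\|w_2\|_\infty\le C\|\zeta_2\|_{L^4}\le C_RN^{-5/4}.
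\end{equation}

Now subtract the equations for $\zeta_1$ and $\zeta_\lin$. We have $|\nabla\tilde u\circ\tilde\Phi-\nabla u\circ\Phi|\le m^{1/2}+o(1)$. So \eqref{martbound} and Gronwall's lemma give
\[\|\zeta_1\circ\tilde\Phi-\zeta_\lin\circ\Phi\|_\infty\le Cm^{5/4}+o(1).\]
By \eqref{linbound} and \eqref{flowdiff}, $\|\zeta_\lin\circ\tilde\Phi-\zeta_\lin\circ\Phi\|_\infty\le Cm^{3/2}$. Thus $\|\zeta_1-\zeta_\lin\|_\infty\le Cm^{5/4}+o(1)$. Apply Lemma \ref{slab} to $\zeta_1-\zeta_\lin$ and add \eqref{w2}. Then interpolate with \eqref{holder} and \eqref{linbound}, using \eqref{interp}. For large $N$ we obtain
\begin{equation}\label{error}
N\|w-w_\lin\|_\infty\le Cm^{5/4},\qquad \|w-w_\lin\|_\BB\le Cm^{13/12}.
\end{equation}
In particular $\|\nabla w\|_\infty+N\|w\|_\infty\le Cm<m^{1/2}$ if $m_0$ is small. Hence $\rho=t_*$, and (a) follows from \eqref{linbound} and \eqref{error}.\smallskip

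\textbf{Step 3: The strain at the wall.}
Fix $\eta_1>0$, small in terms of $\eta$, $T$ and $\Lambda$. Put $\Phi_s=\Phi_{t_*}$ for $s>t_*$. For each $a\in\Sigma$, the processes
\[\beta_k^a(t)=\operatorname{Im}\int_0^te^{ik\cdot\Phi_s(a)}d\beta_k(s),\qquad k\in\cA_N,\]
are independent standard real Brownian motions. Define
\[Z_a(t)=\nu^{-1/2}\sum_k\int_0^t\cK(G_a(s,t)e_k)\,d\beta_k^a(s),\qquad t\le t_* .\]
By \eqref{linbound}, \eqref{flowdiff} and \eqref{error},
\begin{equation}\label{strainlin}
\bigl|\tilde S_a(t)-S_a(t)-\nabla'w_\lin'(t,\Phi_t(a))\bigr|\le Cm^{13/12}+o(1).
\end{equation}
By \eqref{modestrain}, the Gaussian field $\nabla'w_\lin'(t,\Phi_t(a))-m\ell^{-1}Z_a(t)$ has standard deviation at most $(\gamma(\eps)+o(1))\sqrt T\,m/\ell$. We bound its supremum by (G1). Choose first $\eps$ and then $m_0$ small. With high probability,
\begin{equation}\label{wallZ}
\|\tilde S_a-S_a-m\ell^{-1}Z_a\|\le\eta_1m\qquad\text{for all }a\in\Sigma .
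\end{equation}

The kernel of $Z_a$ is bounded and Lipschitz in $t$, so $\E\|Z_a\|\le C$. The Cameron--Martin unit ball of $Z_a$ consists of the histories $\cV(S_a)\mathbf h$, where
\begin{equation}\label{CM}
\mathbf h(s,de)=\nu^{-1}\sum_kh_k(s)\,\delta_{e_k}(de),\qquad \nu^{-1}\sum_k\|h_k\|_{L^2(0,T)}^2\le1 .
\end{equation}
Such controls satisfy $\|\mathbf h\|\le1$.\smallskip

\textbf{Step 4: Every particle follows some control.}
Apply (G2) with $r=\eta_1\ell$ and $p=3\ell$. For fixed $a$, outside an event of probability $N^{-9/2}$, the path $Z_a/\ell$ is within $\eta_1$ of $\cV(S_a)h$ for some $h$ with $\|h\|\le3$. With high probability this holds at all $O(N^4)$ points of a grid in $\Sigma$ of mesh $N^{-2}$.

The last term in \eqref{strainlin} is $CmN$-Lipschitz in $a$, and $S_a$ is $C_R$-Lipschitz in $a$. So \eqref{strainlin} and \eqref{wallZ} extend the conclusion to all $a$, with an error $O(\eta_1)m$. This proves (b).\smallskip

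\textbf{Step 5: Some particle follows a prescribed control.}
It suffices to treat boundedly many pairs $(a,h)$ with $\|h\|_{L^2(0,T)}=1$. Indeed, $S_a$ is $C_R$-Lipschitz in $a$. Moreover, the kernels of $h\mapsto\cV(S)h$, for $\|S\|\le\Lambda$, are uniformly bounded and Lipschitz, and the unit sphere of $L^2(0,T)$ is weakly dense in the weakly compact unit ball.

Fix such a pair. Let $\mathcal G$ be a square grid of $\lfloor N^{1/4}\rfloor^2$ points of $\Sigma$, with mesh $N^{-1/2}$ and a corner at $a$. For $\tilde a\in\mathcal G$ put
\[\xi_{\tilde a}=\nu^{-1/2}\sum_k\int_0^Th\,d\beta_k^{\tilde a}.\]
These variables are standard normal. The covariance of two of them, at the points $a_1$ and $a_2$, is
\[\int_0^Th(s)^2\,\nu^{-1}\sum_k\cos\bigl(k\cdot(\Phi_s(a_1)-\Phi_s(a_2))\bigr)\,ds .\]
Summing geometric series along the rows or the columns of $\cA_N$ gives
\[\Bigl|\nu^{-1}\sum_ke^{ik\cdot z}\Bigr|\le \frac{C}{N\operatorname{dist}(z,2\pi\mathbb Z^2)} .\]
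The flow is bi-Lipschitz, so the covariances are $O(N^{-1/2})$. By (G3), with high probability some $\tilde a\in\mathcal G$ has $\xi_{\tilde a}\ge(1-\eta_1)\ell$.

Next apply (G2) to the pairs $(Z_{\tilde a},\xi_{\tilde a})$, with $r=\eta_1\ell$ and $p=(1+\eta_1)\ell$. The failure probabilities add up to at most $N^{1/2}N^{-(1+\eta_1)^2/2}=o(1)$. So for every $\tilde a\in\mathcal G$ there is a family $(h_k)$ with $\nu^{-1}\sum\|h_k\|^2\le(1+\eta_1)^2$ such that, in the notation of \eqref{CM},
\[\|Z_{\tilde a}/\ell-\cV(S_{\tilde a})\mathbf h\|\le\eta_1,\qquad\Bigl|\xi_{\tilde a}/\ell-\nu^{-1}\sum_k\langle h_k,h\rangle\Bigr|\le\eta_1 .\]
At the point where $\xi_{\tilde a}\ge(1-\eta_1)\ell$ this forces
\[\nu^{-1}\sum_k\|h_k-h\|^2\le(1+\eta_1)^2+1-2(1-2\eta_1)\le7\eta_1 .\]
The directions $e_k$ equidistribute on $S^1$, and $S_{\tilde a}=S_a+o(1)$. Hence $Z_{\tilde a}/\ell$ is within $O(\sqrt{\eta_1})$ of $\cV(S_a)h$, with a constant depending only on $T$ and $\Lambda$. Now (c) follows from \eqref{wallZ}. \qed

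\section{Local well-posedness and blow-up for the stochastic Euler equations}\label{s:blowup}

We can now state the main result precisely.

\begin{thm}\label{main}
Let $0<\delta<1$. There are $T_0,\vartheta>0$ and a $\BB$-valued Wiener process $W$, divergence-free, tangent to $\partial K$ and smooth on $K\setminus\Sigma$, such that the following holds for every $u_0\in\X_0$.
\begin{enumerate}
\item[(i)] There are a stopping time $\tau$, with $\tau>0$ almost surely, and an adapted solution $u\in C([0,\tau);\BB)$ of \eqref{euler}. Almost surely on $\{\tau<\infty\}$,
\[\limsup_{t\uparrow\tau}\|\nabla u(t)\|_\infty=\infty .\]
Every other solution is a restriction of $u$.
\item[(ii)] $\PP(\tau\le T)>0$ for every $T>0$.
\item[(iii)] If $\|u_0\|_{H^8}\le\vartheta$, then $\PP(\tau\le T_0)\ge1-\delta$.
\end{enumerate}
\end{thm}

The proof has three parts.
\begin{itemize}
\item A block of layers of total size $24/M$ raises the score from $M$ to $2M$, on a time interval that may shrink but never grows.
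\item We stack blocks for $M=2^nM_0$. Their sizes are summable, which gives local existence. If the score is once large enough, it then diverges on a bounded time interval.
\item The initial score comes from waiting, in (iii), and from a smooth component of the noise, in (ii).
\end{itemize}

\subsection*{One block doubles the score}

\begin{lem}\label{double}
Let $M\ge M_0$ and $T,\Lambda^0\ge1$. There are $\Lambda\ge\Lambda^0$ and $\eta>0$ such that the following holds for all large $J$, with $m=24/(MJ)$.

Let $u^0,\dots,u^J$ be solutions as in Lemma \ref{local}, and let $\bar t\le T$. Suppose that
\[\|u^0\|_{C^1}\le\Lambda^0\ \text{ on }[0,\bar t],\qquad\Theta(u^0,\bar t)\ge M .\]
Suppose also that each pair $(u^j,u^{j+1})$ satisfies the conclusions of Proposition \ref{layer} on every interval $[0,t]\subset[0,\bar t]$ on which $\|u^j\|_{C^1}\le\Lambda$. Then there is $t'\le\bar t$ such that
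\[\|u^J\|_{C^1}\le\Lambda\ \text{ on }[0,t'],\qquad\Theta(u^J,t')\ge2M .\]
\end{lem}

\begin{proof}
By Lemma \ref{apriori} there is $b\ge\Lambda^0+1$ with the following property. A solution of \eqref{ode} on $[0,t]\subset[0,T]$, with initial norm at most $\Lambda^0$, has norm at most $b-1$ as long as $\sigma\le24/M$ and its score has not exceeded $5M$. Put
\[\Lambda=\Lambda^0+24\,C\,c(T,b)/M,\]
with $C$ from \eqref{interp}. Choose $\eta$ and $m$ so small that the error in Lemma \ref{chain}, for $\sigma_0=24/M$, is less than $1$ and changes scores by less than $1$.

Set $t_{-1}=\bar t$, and let $t_j$ be the largest $t\le t_{j-1}$ with $\Theta(u^j,t)\le4M$. We claim that on $[0,t_{j-1}]$ the solution $u^j$ exists, its histories are bounded by $b$, and
\[\|u^j\|_{C^1}\le\Lambda^0+C\,c(T,b)\,jm\le\Lambda .\]
This is clear for $j=0$. Assume it up to the index $j$. Conclusion (a) gives the $C^1$ bound for $u^{j+1}$ on $[0,t_j]$. By (b), the histories $S_a^0,\dots,S_a^{j+1}$ of any particle form an $(m,\eta)$-chain on $[0,t_j]$. All of them except possibly the last have norm at most $b$ and score at most $4M$. The solution of \eqref{ode} given by Lemma \ref{chain} thus has score at most $5M$, and so it has norm at most $b-1$. Hence $\|S_a^{j+1}\|\le b$, and the claim follows.

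Call $j$ \emph{critical} if $\Theta(u^j,t_j)=4M$. If $j$ is not critical, then $t_j=t_{j-1}$.

Suppose no index is critical, so that $t_J=\bar t$. Choose $a_0$ with $\Theta(S^0_{a_0},\bar t)\ge M$, and take the control $h$ of Lemma \ref{raise}. Conclusion (c) provides particles $a_1,\dots,a_J$ such that the histories $S^j_{a_j}$ form a chain with the constant control $h$. By Lemma \ref{chain}, the corresponding solution of \eqref{ode} has score below $4M+1<5M$ on $[0,24/M]$. This contradicts Lemma \ref{raise}.

Let $j^*$ be the last critical index, so that $t_J=t_{j^*}$. Start from a particle whose history for $u^{j^*}$ has score $4M$, and apply (c) repeatedly with $h=0$. Lemma \ref{chain} gives $\Theta(u^J,t_J)\ge4M-1\ge2M$. Take $t'=t_J$.
\end{proof}

\subsection*{Construction of the noise}

Put $M_n=2^nM_0$ for $n\ge0$.\smallskip

\textbf{The smooth component.}
For the zero solution, $V(t)=(t^3/3)^{1/2}$ and $X(t)=1+\log(1+t)+\log(1+\sqrt t)$. Fix $T_0\ge1$ with $\Theta(0,T_0)\ge2M_0$, and put $T_n=T_0+n$. By Lemma \ref{local} there is $\vartheta\in(0,1/2)$ with the following property. If the datum has $H^8$ norm at most $\vartheta$, and the forcing has $H^9$ norm at most $\vartheta$ on $[0,T_0]$, then $(u,T_0)$ is $(T_0,1,1)$-admissible and $\Theta(u,T_0)\ge M_0$.

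Let $(\phi_i)$ be dense in $\X_0$ for the $C^\infty$ topology. Put $W^0=\sum_i\alpha_i\phi_iB_i$, with independent real Brownian motions $B_i$. Choose the numbers $\alpha_i>0$ so small that the series converges in every $C([0,T];C^j)$ and
\begin{equation}\label{small}
\PP\Bigl(\sup_{t\le T_0}\|W^0(t)\|_{H^9}>\vartheta\Bigr)\le\delta/2 .
\end{equation}
Every path in $C([0,T];\X_0)$ starting at zero lies in the support of $W^0$ in $C([0,T];H^9)$.\smallskip

\textbf{Steering paths.}
The field $F=(\sin x_1\cos x_3,\,0,\,-\cos x_1\sin x_3)$ belongs to $\X_0$. For $n\ge1$, $p>0$ and $u_0\in\X_0$ with $\|u_0\|_{H^{10}}\le n$, put
\[\bar u(t)=\begin{cases}(1-2nt)\,u_0,&0\le t\le1/(2n),\\ p\,(t-1/(2n))\,F,&1/(2n)\le t\le1/n.\end{cases}\]
This path solves \eqref{euler} with the forcing $\bar W=\bar u-u_0+\int_0^\cdot\Pi[\nabla_{\bar u}\bar u]\,ds$. The forcing takes values in $\X_0$, because $\bar u\cdot\nabla\bar\omega-\bar\omega\cdot\nabla\bar u$ vanishes on $\Sigma$, where $\bar\omega=\curl\bar u$.

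The particle which is at the origin at time $1/(2n)$ stays there, with strain $p(t-1/(2n))\diag(1,0)$. For its history, $V(1/n)$ grows exponentially in $p$, while $X(1/n)$ grows at most linearly. Both bounds are uniform in $u_0$. Fix $p=p_n$ such that $\Theta(\bar u,1/n)\ge2M_n$. Then fix $Q_n$ such that $(\bar u,1/n)$ is $(1,Q_n-1,Q_n-1)$-admissible for all these $u_0$. Set $Q_0=1$.\smallskip

\textbf{The layers.}
We choose independent layers $\widehat W_1,\widehat W_2,\dots$, independent of $W^0$, in consecutive blocks numbered $n=0,1,\dots$. Write $W^j=W^0+\sum_{i\le j}\widehat W_i$. Let $j_n$ be the number of layers before block $n$, and put $\delta_j=2^{-j-3}\delta$.

For block $n$, apply Lemma \ref{double} with $M_n$, $T_n$ and $\Lambda_n^0=\max(n+1,Q_n,\Lambda_{n-1})$, where $\Lambda_{-1}=1$. This gives $\Lambda_n$ and $\eta_n$. Proposition \ref{layer}, applied with $T_n$, $\Lambda_n$ and $\eta_n$, gives $\eps$ and $m_0$. Take the number $J$ of layers in the block so large that Lemma \ref{double} applies and their common size $24/(M_nJ)$ is at most $m_0$.

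For the successive indices $j$ of the block, make the following choices in order.
\begin{enumerate}
\item Choose $R_j\ge\max(Q_n,R_{j-1}+r_{j-1})$, where $R_0=r_0=0$, so large that
\begin{equation}\label{Rj}
\PP\Bigl(j+\sup_{t\le T_n}\|W^{j-1}(t)\|_{H^9}>R_j\Bigr)\le\delta_j .
\end{equation}
\item Choose the frequency $N_j\ge2j/\eps$ so large that Proposition \ref{layer} holds with $R_j$ and $\delta_j$.
\item Choose $r_j$ with $\PP\bigl(\sup_{t\le T_n}\|\widehat W_j(t)\|_{H^9}>r_j\bigr)\le\delta_j$.
\end{enumerate}

The sizes $m_j$ of the layers satisfy $\sum_jm_j=48/M_0$. By the last assertion of Proposition \ref{layer} and Brownian scaling, $W=\lim_jW^j$ exists almost surely in $C([0,T];\BB)$ for every $T$. It is a Wiener process. The vorticity of $\widehat W_j$ is supported in $\{x_3\le1/j\}$, so $W$ is smooth on $K\setminus\Sigma$ by elliptic regularity.

\subsection*{Proof of Theorem \ref{main}}

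Fix $u_0\in\X_0$, and let $u^j$ be the maximal smooth solution with forcing $W^j$. For $j$ in block $n$, let $E_j$ be the event on which both of the following hold:
\begin{itemize}
\item $\|\widehat W_j\|_{H^9}\le r_j$ on $[0,T_n]$;
\item the pair $(u^{j-1},u^j)$ satisfies the conclusions of Proposition \ref{layer} on the largest interval, if any, on which $u^{j-1}$ is $(T_n,\Lambda_n,R_j)$-admissible.
\end{itemize}
By causality, these conclusions then hold on shorter intervals too. The layer $\widehat W_j$ is independent of $W^0,\dots,W^{j-1}$, so we may condition on these paths. This gives
\begin{equation}\label{Ej}
\PP(E_j^c\mid W^0,\dots,W^{j-1})\le2\delta_j,\qquad\sum_{j\ge1}2\delta_j=\delta/4 .
\end{equation}

\textbf{Proof of (i).}
By the Borel--Cantelli lemma, almost surely $E_j$ holds and the event in \eqref{Rj} fails for all large $j$. We have $T_n\to\infty$, $\Lambda_n\to\infty$ and $\sum m_j<\infty$. Conclusion (a) and induction therefore give the following, almost surely.
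\begin{quote}
$(*)$ Given $T$ and $b$, all sufficiently large $i$ have this property. If $\|u^i\|_{C^1}\le b$ on $[0,t]\subset[0,T]$, then all $u^j$ with $j\ge i$ exist on $[0,t]$. They stay within distance $1$ of $u^i$ in $C^1$, and they converge in $C([0,t];\BB)$.
\end{quote}
Indeed, it suffices to take $i$ so large that $C\,c(T,b+1)\sum_{j>i}m_j\le1$ and that the exceptional indices have been passed. Define
\[\tau=\sup\Bigl\{t\ge0:\ \limsup_{j\to\infty}\,\sup_{s\le t}\|u^j(s)\|_{C^1}<\infty\Bigr\},\]
where the norm is $\infty$ after the lifetime of $u^j$. This is a stopping time, since the filtration is right-continuous. Applying $(*)$ with $b=\|u_0\|_{C^1}+1$ shows that $\tau>0$. By $(*)$ again, $u^j$ converges in $\BB$, locally uniformly on $[0,\tau)$, to an adapted solution $u$.

Suppose that $\tau<\infty$ and $\|u\|_{C^1}\le b$ on $[0,\tau)$. Apply $(*)$ with $\tau+1$ and $b+2$, for one large $i$. Let $t$ be the minimum of $\tau+1$ and the first time at which $\|u^i\|_{C^1}=b+2$. Then $(*)$ gives $t\le\tau$, so $\|u^i(t)\|_{C^1}=b+2$. It also gives $\|u(s)\|_{C^1}\ge\|u^i(s)\|_{C^1}-1>b$ for $s<t$ close to $t$. This is a contradiction.

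The mean of $u$ equals that of $u_0+W$, so it is $\nabla u$ that is unbounded. Uniqueness shows that every solution is a restriction of $u$.\smallskip

\textbf{A criterion for blow-up.}
Let $H_n(t)$ be the event that, for some $t'\le t$, the pair $(u^{j_n},t')$ is $(T_n,\Lambda_n^0,R_{j_n+1})$-admissible and $\Theta(u^{j_n},t')\ge M_n$.

Suppose that $H_n(t)$ holds, and that $E_j$ holds for every $j$ in block $n$. Since $R_{j+1}\ge R_j+r_j$, the bounds on the forcing required for admissibility hold on $[0,t']$ throughout the block and at the start of the next one. So Lemma \ref{double} applies, and $H_{n+1}(t)$ holds. By induction,
\begin{equation}\label{crit}
H_n(t)\cap\bigcap_{j>j_n}E_j\subset\{\tau\le t\}.
\end{equation}
Indeed, on the left side the scores of the solutions $u^{j_{n'}}$ on subintervals of $[0,t]$ tend to infinity as $n'\to\infty$. If $\tau>t$, then the $u^j$ are eventually bounded in $C^1$ on $[0,t]$, and so are their scores.

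The event $H_n(t)$ depends only on $W^{j_n}$. So \eqref{Ej} and \eqref{crit} imply
\begin{equation}\label{final}
\PP(\tau\le t)\ge(1-\delta/4)\,\PP(H_n(t)).
\end{equation}

\textbf{Proof of (iii).}
If $\|u_0\|_{H^8}\le\vartheta$, then $\PP(H_0(T_0))\ge1-\delta/2$ by \eqref{small}. Now apply \eqref{final}.\smallskip

\textbf{Proof of (ii).}
Take $n\ge\max(\|u_0\|_{H^{10}},1/T,1)$, and let $\bar W$ be the corresponding steering forcing. The process $W^{j_n}$ is the sum of $W^0$ and finitely many independent centred layers. So it lies in any given neighbourhood of $\bar W$ in $C([0,1/n];H^9)$ with positive probability. By Lemma \ref{local} and the choice of $p_n$ and $Q_n$, the event $H_n(1/n)$ holds if this neighbourhood is small enough. Now \eqref{final} gives $\PP(\tau\le1/n)>0$. \qed

\subsection*{Dependence on the intensity of the noise}

\begin{cor}\label{intensity}
Let $W$ be the noise of Theorem \ref{main}, let $\lambda>0$ and $u_0\in\X_0$. Then (i) and (ii) hold for the equation driven by $\lambda W$. Its lifetime $\tau_\lambda$ satisfies
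\[\PP\bigl(\tau_\lambda\le\lambda^{-2/3}T_0\bigr)\ge1-\delta\qquad\text{whenever }\|u_0\|_{H^8}\le\lambda^{2/3}\vartheta .\]
In particular, Theorem B holds.
\end{cor}

\begin{proof}
A process $u$ solves the equation with forcing $\lambda W$ if and only if $\lambda^{-2/3}u(\lambda^{-2/3}t)$ solves it with forcing $\lambda^{1/3}W(\lambda^{-2/3}t)$. The latter forcing has the same law as $W$.
\end{proof}

\begin{rem}[on the Lagrangian form]
Let $\Phi$ be the flow of $u$. The pair $(\Phi,u\circ\Phi)$ is the Lagrangian unknown of \cite{BMS}. Since $\nabla u\circ\Phi=D(u\circ\Phi)(D\Phi)^{-1}$ and $\det D\Phi=1$, this pair is unbounded in $C^1$ as $t\uparrow\tau$ on $\{\tau<\infty\}$. So the Lagrangian solution cannot be continued in the tangent bundle of the $C^1$ diffeomorphism group either.
\end{rem}

\begin{rem}[on the hypotheses]
Flatness of $\Sigma$ and the vanishing of the vorticity on it give the block structure \eqref{block}. The second condition is also used in \eqref{w2}. The third dimension enters through the stretching factor $|G(s',s)e|$ in $\cK$. For planar flows and planar layers this factor equals $1$, and the feedback of Lemma \ref{raise} disappears.
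\end{rem}

\end{document}
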